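\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Reversible Cluster Formation as Origin of Tsallis Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a class of reversible, energy-conserving dynamics, in which
particles of equal energy bind into clusters, leads at high density to Tsallis
statistics with any index $1<q<2$. No deformed collision term or counting rule
is assumed. The Tsallis entropy appears as the Boltzmann entropy of the
occupation numbers, and the $q$-biased average as the average over correlated
pairs. Apart from the exponential, no other spectral shape can arise as a
high-density limit. For an example with fast clustering we derive the kinetic
equation, an $H$-theorem and exponential relaxation.
\end{abstract}

\section{Cluster correlations and generalized statistics}

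In the paper by T.~Kodama~et~al. \cite{KEAK}, it is argued that strong
correlations among particles in the same energy level produce the statistics of
Tsallis \cite{Tsallis}. This is built on the entropy and the $q$-biased average
\begin{equation}
S_q=\frac{1-\sum_\alpha p_\alpha^q}{q-1}\,,\qquad
\langle E\rangle_q=\frac{\sum_\alpha p_\alpha^qE_\alpha}{\sum_\alpha p_\alpha^q}\,,
\label{defs}
\end{equation}
where $p_\alpha=N_\alpha/N$ are the occupation probabilities. The motivation is
prethermalization \cite{Berges}: the system falls quickly into a valley defined
by the correlations and then slides slowly along it. The argument rests on two
hypotheses. The first is that the number of correlated groups in level $\alpha$
is $M_\alpha\propto N_\alpha^q$, with a noninteger $q$. The second is that the
dynamics minimizes $\langle E\rangle_q$ at fixed $\sum_\alpha M_\alpha$. The
resulting entropy is determined only up to an arbitrary function and is not
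known to obey the Second Law, and the dynamical evidence is a numerical fit. A
later account \cite{KK} keeps both hypotheses, and finds that the Tsallis form
is lost when conservation of the total energy is added to the variational
problem.

Several other routes to Tsallis statistics have been explored. An $H$-theorem
holds if the collision term is suitably deformed \cite{LSP}, and the entropy
follows from a deformed composition rule for microstates \cite{LB}. The
distribution follows from a gamma law for the inverse temperature or for
particle sizes \cite{Super}. Closest to the static part of our work is that of
Carati \cite{Carati}, who chooses a particular law for the sojourn times in
phase-space cells and obtains both the distribution and the entropy. In these
approaches the deformation, or the special law, is an input. Among particle
models, overdamped repulsive particles realize $S_2$, with a compactly supported
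distribution \cite{Andrade}, and a zero-range process at high occupation yields
a fast diffusion equation \cite{HJV}. The Boltzmann entropy of general
cluster-forming systems is given in Ref.~\cite{Korbel}.

Can ordinary reversible kinetics, then, produce the power-law spectrum, the
entropy and the $q$-biased average together, for a continuous range of $q$? We
show here that it can. The relation $M_\alpha\propto N_\alpha^q$ and the minimum
property of $\langle E\rangle_q$ become consequences of the dynamics, the total
energy is conserved, and the entropy obeys the Second Law. To our knowledge, no
such derivation has been given before.

Take $N$ particles in a volume $V$, on the levels $E_\alpha=\alpha$,
$\alpha=0,\dots,L$, with $2\le L\le\infty$. The particles are grouped into
clusters whose members all occupy the same level, and binding energies are
neglected. A cluster of size one is a free particle. The state is the list of
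the numbers $n_{\alpha k}$ of clusters of size $k$ in level $\alpha$, and
\begin{equation}
N_\alpha=\sum_k k\,n_{\alpha k}\,,\qquad K_\alpha=\sum_k n_{\alpha k}\,,\qquad
M_\alpha=\sum_k\binom k2 n_{\alpha k}
\end{equation}
are the numbers of particles, of clusters and of \emph{correlated pairs}.
Three Markov processes act. A free particle is captured by any other given
cluster of size $k\ge1$ in its level at rate $\lambda_k/V$. Each member of a
cluster of size $k\ge2$ is released at rate $\mu_k$. Finally, each ordered pair
of free particles transfers one unit of energy from the first to the second at
a constant rate, provided both stay within $0,\dots,L$. The first two processes
are the Becker--D\"oring reactions \cite{BCP}. All rates are positive, and our
only further assumption is that capture is asymptotically linear in the size,
\begin{equation}
\lambda_k/\mu_{k+1}=\kappa\left[k+\gamma+O(k^{-\eta})\right],\qquad
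\kappa,\gamma,\eta>0\,.
\label{rates}
\end{equation}
The constant $\gamma$ will fix the index through
\begin{equation}
q=\frac{2+\gamma}{1+\gamma}\,,\qquad\text{that is,}\qquad
1+\gamma=\frac1{q-1}\,,\quad \gamma=\frac{2-q}{q-1}\,.
\label{q}
\end{equation}
For $L=\infty$ we take $\gamma>1$, or $q<3/2$, as is needed for a Tsallis
distribution of finite energy.

As usual for reversible clustering \cite{Kelly}, the stationary weight is a
product,
\begin{equation}
w=\prod_{\alpha,k}\frac{(VQ_k)^{n_{\alpha k}}}{n_{\alpha k}!}\,,\qquad
Q_1=1\,,\quad Q_{k+1}=\frac{\lambda_k\,Q_k}{(k+1)\mu_{k+1}}\,.
\label{w}
\end{equation}
Indeed, a capture has total rate
$\lambda_kn_{\alpha1}(n_{\alpha k}-\delta_{k1})/V$, its inverse has rate
$(k+1)\mu_{k+1}(n_{\alpha,k+1}+1)$, and the ratio of these is the ratio of the
weights. The same holds for the energy transfers. Any two states with the same
$N$ and total energy $E_{\rm tot}$ are connected, since one can release all
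particles, move energy unit by unit, and rebuild the clusters. There are
finitely many such states. Hence, from any initial condition, the system
converges to the law (\ref{w}) restricted to the given $N$ and $E_{\rm tot}$.

By Eq.~(\ref{rates}), $Q_{k+1}/Q_k=\kappa[1+(\gamma-1)/k+\dots]$ with a summable
remainder, so that $Q_k\simeq C\kappa^kk^{\gamma-1}$. Here $\simeq$ means that
the ratio tends to one, and $c,C$ denote positive constants. The factor
$\kappa^k$ multiplies all weights by $\kappa^N$, and a constant factor can be
absorbed in $V$. We may thus take $Q_k\simeq k^{\gamma-1}/\Gamma(1+\gamma)$.
Comparison with an integral gives, for $x\to0$ and $j\ge0$,
\begin{equation}
h_j(x)\equiv\sum_kk^jQ_ke^{-kx}\simeq
\frac{\Gamma(\gamma+j)}{\Gamma(1+\gamma)}\,x^{-\gamma-j}.
\label{h}
\end{equation}
We study the \emph{dense limit}, in which $N/V\to\infty$, the volume is fixed or
growing, and $E_{\rm tot}/N\to\bar E$ with $0<\bar E<L$. Two scales appear,
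\begin{equation}
\epsilon=(V/N)^{q-1}\to0\,,\qquad
B=N\epsilon=V\epsilon^{-\gamma}=V^{q-1}N^{2-q}\ge cN^{2-q}.
\end{equation}
As we shall see, there are of the order of $B$ clusters, of typical size
$1/\epsilon$.

Everything follows from the total weight $Z_n$ of the arrangements of $n$
particles in one level, $\sum_nZ_ne^{-nx}=e^{Vh_0(x)}$. We estimate it by
Khinchin's method, as was done for fixed $V$ in Ref.~\cite{FG}. The proof is
included because we need uniformity in $V$ and a sharp value of $Z_{n-1}/Z_n$.
Let $n_k$ be independent Poisson variables with means $VQ_ke^{-kx}$, and let
$X=\sum_kkn_k$. Then
\begin{equation}
P_x(X=n)=Z_n\,e^{-nx-Vh_0(x)},
\label{tilt}
\end{equation}
and the Poisson law conditioned on $X=n$ is the stationary law of the clusters
in a level with $n$ particles.

Fix $\delta>0$ and let $n=Np$ with $\delta\le p\le1$. The estimates below are
uniform in this range. Choose $x$ so that the mean $Vh_1(x)$ of $X$ equals $n$.
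By Eq.~(\ref{h}),
\begin{equation}
x\simeq\epsilon\,p^{1-q},
\label{x}
\end{equation}
and the variance $\sigma^2=Vh_2(x)$ is of order $B/\epsilon^2$. In particular,
$\sigma=O(N)$. The characteristic function $\varphi(t)$ of $X-n$ obeys
$|\ln\varphi(t)+\sigma^2t^2/2|\le Vh_3|t|^3/6$. Since
$Vh_3/\sigma^3=O(B^{-1/2})$, we have $\varphi(t/\sigma)\to e^{-t^2/2}$.
Moreover,
\[
-\ln|\varphi(t)|=V\sum_kQ_ke^{-kx}(1-\cos kt)\,.
\]
Keep only the terms $m\le k<2m$, with $m=\lceil1/x\rceil$. For these,
$Q_ke^{-kx}\ge c\,m^{\gamma-1}$, while for $|t|\le\pi$
\[
\sum_{k=m}^{2m-1}(1-\cos kt)\ge m-\left|\frac{\sin(mt/2)}{\sin(t/2)}\right|
\ge c\,m\min(1,m^2t^2)\,.
\]
Thus $|\varphi(t)|\le\exp[-cB\min(1,t^2/\epsilon^2)]$. This is a Gaussian bound
on the scale $1/\sigma$ for $|t|\le\epsilon$, and is smaller than any power of
$1/N$ elsewhere. Fourier inversion and dominated convergence give
\begin{align}
P_x(X=n)&\simeq(2\pi\sigma^2)^{-1/2},\label{llt}\\
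|P_x(X=n-1)-P_x(X=n)|&\le\int_{-\pi}^{\pi}|t\varphi(t)|\,\frac{dt}{2\pi}
=O(\sigma^{-2})\,.\nonumber
\end{align}
Since $1/\sigma=O(\epsilon B^{-1/2})$, Eq.~(\ref{tilt}) now yields
\begin{align}
Z_{n-1}/Z_n&=e^{-x}\left[1+O(1/\sigma)\right]=1-\epsilon\,p^{1-q}+o(\epsilon)\,,
\label{ratio}\\
\ln Z_n&=Vh_0(x)+nx+O(\ln N)=B\,\frac{p^{2-q}}{2-q}+o(B)\,,
\label{lnZ}
\end{align}
where we used $1/\gamma+1=1/(2-q)$.

The final form of Eq.~(\ref{lnZ}) is in fact uniform over all $0\le n\le N$. For
$n\le\delta N$, Eq.~(\ref{tilt}) with $x=\epsilon\delta^{1-q}$ gives
$\ln Z_n\le B\delta^{2-q}/(2-q)+o(B)$. On the other hand, $Z_0=1$ and
$Z_n\ge VQ_n\ge c/N$. It remains to let $\delta\to0$.

The weight of a set of occupation numbers is $W=\prod_\alpha Z_{N_\alpha}$. We
have therefore shown that, \emph{for finite $L$ and uniformly in the occupation
numbers,}
\begin{equation}
\ln W=B\,\Phi(p)+o(B)\,,\qquad
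\Phi(p)=\sum_\alpha\frac{p_\alpha^{2-q}}{2-q}=\frac{1+(q-1)S_{2-q}}{2-q}\,.
\label{entropy}
\end{equation}
The Boltzmann entropy of the occupation numbers is thus a linear function of the
Tsallis entropy of index $2-q$. No arbitrary function remains. The prefactor $B$
is extensive when $N$ and $V$ are scaled together, but grows only as $N^{2-q}$
at fixed volume.

Next we count the correlations in a level with $p\ge\delta$. Let
$Y=\sum_kf(k)n_k$, with $f=1$ or $f=\binom k2$. Under $P_x$ its cumulants are
$V\sum_kf(k)^jQ_ke^{-kx}$. By Eq.~(\ref{h}), the $j$-th cumulant of
$Y/\langle Y\rangle$ is $O(B^{1-j})$, so the central moment of order $2s$ is
$O(B^{-s})$. A fixed relative deviation of $Y$ then has probability $O(B^{-s})$
for every $s$. By Eq.~(\ref{llt}), conditioning on $X=n$ multiplies
probabilities by at most $O(N)$, which is harmless for large $s$. The means are
$Vh_0(x)$ and $V[h_2(x)-h_1(x)]/2$. Inserting Eq.~(\ref{x}), we find that
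\emph{in probability, for any given occupation $N_\alpha\ge\delta N$,}
\begin{equation}
M_\alpha\simeq\frac{V^{1-q}}{2(q-1)}\,N_\alpha^{\,q}\,,\qquad
K_\alpha\simeq\frac{V^{q-1}}{\gamma}\,N_\alpha^{\,2-q}.
\label{MK}
\end{equation}
The first relation is the first hypothesis of Ref.~\cite{KEAK}, with a truly
noninteger exponent. For finite $L$ and all $p_\alpha\ge\delta$ it follows that
\begin{equation}
\frac{\sum_\alpha M_\alpha E_\alpha}{\sum_\alpha M_\alpha}\simeq\langle E\rangle_q\,,
\qquad \sum_\alpha K_\alpha\simeq(q-1)\ln W\,.
\label{escort}
\end{equation}
So the $q$-biased average is the ordinary average over correlated pairs, and the
entropy measures the number of clusters. This also explains why both $q$ and
$2-q$ occur: one index counts pairs and the other counts clusters.

We now determine the stationary spectrum. Define
\begin{equation}
p^*_\alpha=(a+bE_\alpha)^{-1/(q-1)},\qquad
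\sum_\alpha p^*_\alpha=1\,,\qquad\sum_\alpha p^*_\alpha E_\alpha=\bar E\,,
\label{pstar}
\end{equation}
with $u^*_\alpha\equiv a+bE_\alpha>0$. Such $a$ and $b$ exist. For finite $L$,
the strictly concave function $\Phi$ has infinite slope at $p_\alpha=0$. Its
maximum under the two constraints is therefore interior, and
Eq.~(\ref{pstar}) is the Lagrange condition. For $L=\infty$, the mean of the
normalized weights $(a/b+\alpha)^{-1-\gamma}$ runs continuously from $0$ to
$\infty$ with $a/b$. In both cases $b>0$ when $\bar E<L/2$.

Let $P$ be the law under which the levels are independent, with Poisson
parameters $x_\alpha=\epsilon u^*_\alpha$. The sum
$\sum_\alpha x_\alpha N_\alpha$ is constant on the event $\mathcal C$ that the
particle number and energy are $N$ and $E_{\rm tot}$. Hence the stationary law
is $P(\,\cdot\,|\,\mathcal C)$. By Eqs.~(\ref{tilt}) and (\ref{lnZ}), for each
fixed $\alpha$ and uniformly in $0\le p\le1$,
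\[
P(N_\alpha=Np)=e^{-B\psi_\alpha(p)+o(B)},\qquad
\psi_\alpha(p)=\frac{(u^*_\alpha)^{-\gamma}}{\gamma}+u^*_\alpha p-\frac{p^{2-q}}{2-q}\,.
\]
The function $\psi_\alpha$ is strictly convex, with minimum value zero at
$p^*_\alpha$.

We also have $P(\mathcal C)=e^{-o(B)}$. For finite $L$, round the numbers
$Np^*_\alpha$ and correct $N_0$ and $N_1$ by $o(N)$ to meet the two constraints.
This one profile has probability $e^{-o(B)}$. For $L=\infty$, do the same after
emptying all levels above some $m$. The corrections to $p_0$ and $p_1$ are
small for large $m$, because $\sum_\alpha\alpha p^*_\alpha$ converges. Since
$h_0(x)\le Cx^{-\gamma}$ for all $x>0$, the levels above $m$ are empty with
probability at least $\exp[-CB\sum_{\alpha>m}(u^*_\alpha)^{-\gamma}]$. This sum
vanishes as $m\to\infty$, because $\gamma>1$, and the claim follows.

Summing over the at most $N+1$ values of $N_\alpha$ and dividing by
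$P(\mathcal C)$, we conclude that, \emph{for every $\alpha$ and $\delta>0$, and
for finite or infinite $L$, the stationary state satisfies}
\begin{equation}
{\rm Prob}\left(|N_\alpha/N-p^*_\alpha|>\delta\right)\le e^{-cB}
\label{main}
\end{equation}
\emph{in the dense limit, with $c=c(\alpha,\delta)>0$.} The spectrum is
the Tsallis distribution (\ref{pstar}), at fixed ordinary energy and whatever
the rate of energy transfer.

The minimum principle of Ref.~\cite{KEAK} now holds as a consequence. For any
probabilities $p_\alpha$, H\"older's inequality gives
\[
1=\sum_\alpha p_\alpha\le\Big(\sum_\alpha p_\alpha^qu^*_\alpha\Big)^{1/q}
\Big(\sum_\alpha p^*_\alpha\Big)^{1-1/q}.
\]
That is, $\sum_\alpha p_\alpha^q(a+bE_\alpha)\ge1$, with equality only at $p^*$.
For $b>0$, the stationary spectrum is therefore the unique global minimum of
$\langle E\rangle_q$ among all spectra with the same $\sum_\alpha p_\alpha^q$.

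One may ask whether rates other than (\ref{rates}) would give some other family
of spectra. Let the rates be arbitrary, and consider the system open to a
reservoir, where the Poisson law is exact. The mean occupation at energy $y$ is
then $Vh_1(x+\beta y)$, with $\beta$ the inverse temperature and $-x/\beta$ the
chemical potential. Suppose that $h_1$ is finite for $x>x_c\ge-\infty$ and
diverges as $x\to x_c$, so that the density can be made arbitrarily large.
Suppose also that, for some choice of $\beta(x)>0$,
\[
F_x(y)\equiv h_1\big(x+\beta(x)y\big)/h_1(x)\to F(y)\qquad(x\to x_c)
\]
for all $y\ge0$, where $F$ is nonconstant and continuous at zero. We find $F$ by
the convergence-of-types argument, which is used for the related limit laws of
exponential families in Ref.~\cite{BKR}.

Each $F_x$ is the Laplace transform of a probability law on $[0,\infty)$, and by
the continuity theorem so is $F$. Hence $F$ is positive, strictly decreasing and
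smooth for $y>0$, and the convergence is locally uniform. Fix $y>0$ and put
$x'=x+\beta(x)y$. Then $h_1(x')\to\infty$, so $x'\to x_c$, and
\[
F_x\big(y+y'\beta(x')/\beta(x)\big)=F_x(y)\,F_{x'}(y')\,.
\]
Along a subsequence, $\beta(x')/\beta(x)\to A\in[0,\infty]$. If $A=0$, then
$F\equiv1$. If $A=\infty$, then $F(y)F(y')\le F(y'')$ for all $y',y''>0$, which
contradicts strict decrease when $y'\to0$. So $0<A<\infty$ and
$F(y+Ay')=F(y)F(y')$. Differentiating twice in $y'$ shows that $R=FF''/F'^2$
satisfies $R(y+Ay')=R(y')$. Letting $y'\to0$, we see that $R(y)$ does not depend
on $y$. Call this constant $q$. The Cauchy--Schwarz inequality gives $q\ge1$,
and $R=q$ says that $F^{1-q}$ is linear in $y$, or $\ln F$ if $q=1$. Thus
\emph{the only possible high-density shapes are}
\begin{equation}
F(y)=\left[1+(q-1)\,y/T\right]^{-1/(q-1)},\qquad q\ge1\,,\quad T>0\,,
\label{unique}
\end{equation}
\emph{with $q=1$ meaning the exponential.} Within this class of dynamics,
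Tsallis statistics is the only alternative to the Boltzmann shape.

\section{Example}

So far we have described the stationary state. To see how it is approached, we
take the simplest rates of the form (\ref{rates}) and a finite number of levels.

\begin{enumerate}
\item The $N$ particles start with $N_\alpha/N\to p_\alpha(0)>0$ for
$\alpha=0,\dots,L$, and with any arrangement into clusters.

\item Two kinds of events occur.
\begin{enumerate}
\item A free particle joins a given cluster of size $k$ in its level at rate
$(k+\gamma)/V$. Every bound particle becomes free at rate $1$.

\item Each ordered pair $(i,j)$ of free particles makes the transition
$(E_i,E_j)\to(E_i-1,E_j+1)$ at rate $1/(rV)$, unless this would lead outside
$0,\dots,L$.
\end{enumerate}

\item The constant $r$ sets the speed of clustering relative to energy transfer.
\end{enumerate}

Step (b) is the energy exchange of the toy model in Ref.~\cite{KEAK}, restricted
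to free particles. Step (a) replaces its irreversible three-body rule. For
$\gamma=1$ the clusters can be pictured as chains, which offer $k+1$ places to a
newcomer, and then $q=3/2$.

Here $Q_k=\Gamma(k+\gamma)/[\Gamma(1+\gamma)\,k!]$, which already has the
normalization used above. The binomial series gives the spectrum of the open
system at every density,
\begin{equation}
\langle N_\alpha\rangle=\frac{Vz_\alpha}{(1-z_\alpha)^{1/(q-1)}}\,,\qquad
z_\alpha=e^{-x-\beta E_\alpha}.
\label{exact}
\end{equation}
This is the Boltzmann distribution for $z_\alpha\ll1$ and the Tsallis
distribution for $z_\alpha\to1$. The formula holds for all $\gamma>-1$, so every
$q>1$ in Eq.~(\ref{unique}) does occur.

We now let $r\to\infty$, which is the regime of strong correlation, and then
take the dense limit. For the first step we use the averaging theorem for finite
Markov chains \cite{Avg}. It concerns a generator $rG_0+G_1$, where $G_0$ divides
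the states into closed irreducible classes. As $r\to\infty$, the class label
converges in law to a Markov chain whose rates are those of $G_1$ averaged over
the stationary laws of $G_0$. At any fixed positive time, the law of the state
within its class also tends to that stationary law. In our case time is measured
in units of $r$, $G_0$ is step (a), and the classes are labelled by the
occupation numbers.

In a level with $n$ particles, Eq.~(\ref{w}) gives for the number $n_1$ of free
particles
\[
\langle n_1\rangle=VZ_{n-1}/Z_n\,,\qquad
\langle n_1(n_1-1)\rangle=V^2Z_{n-2}/Z_n\,.
\]
Write $u_\alpha=p_\alpha^{1-q}$. For $1\le\alpha,\nu\le L$, let $R_{\alpha\nu}$
be the averaged rate of the collision that takes one particle from $\alpha$ to
$\alpha-1$ and another from $\nu-1$ to $\nu$. By Eq.~(\ref{ratio}), whether or
not the initial levels coincide,
\begin{equation}
R_{\alpha\nu}=\frac Vr\left[1-\epsilon\,(u_\alpha+u_{\nu-1})+o(\epsilon)\right],
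\label{R}
\end{equation}
uniformly while all $p_\alpha\ge\delta$. The leading term cancels against the
inverse collision. What remains is a sum of the $q$-logarithms
$(p^{1-q}-1)/(1-q)$, in place of the usual product of probabilities. A
deformation of the kind postulated in Ref.~\cite{LSP} thus comes out of ordinary
binary collisions.

The mean net current from $\nu-1$ to $\nu$ is
\[
\sum_{\alpha=1}^L(R_{\alpha\nu}-R_{\nu\alpha})
=\frac{LV\epsilon}{r}\left[j_\nu+o(1)\right],\qquad
j_\nu=u_\nu-u_{\nu-1}-\frac{u_L-u_0}{L}\,.
\]
In the time $\tau=LV\epsilon\,t/(rN)$, the drift of the occupation probabilities
therefore tends to that of the equation
\begin{equation}
\frac{dp_\alpha}{d\tau}=j_\alpha-j_{\alpha+1}\,,\qquad j_0=j_{L+1}=0\,.
\label{kin}
\end{equation}
Before proving that the particles follow this equation, we need its properties.

Since $\sum_\nu j_\nu=0$, it conserves both $\sum_\alpha p_\alpha$ and
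$\sum_\alpha p_\alpha E_\alpha=\bar E$. Put $D=\sum_\nu j_\nu^2$. Using
$\partial\Phi/\partial p_\alpha=u_\alpha$ and summing by parts, we get
\begin{align}
\frac{d\Phi}{d\tau}&=\sum_{\nu=1}^Lj_\nu(u_\nu-u_{\nu-1})=D\ge0\,,\label{H}\\
\frac{dD}{d\tau}&=2\sum_\alpha\frac{du_\alpha}{d\tau}\frac{dp_\alpha}{d\tau}
=-2(q-1)\sum_\alpha p_\alpha^{-q}\Big(\frac{dp_\alpha}{d\tau}\Big)^2\le0\,.
\label{Ddec}
\end{align}
Eq.~(\ref{H}) is the $H$-theorem, $dS_{2-q}/d\tau=\gamma D\ge0$.

Eq.~(\ref{Ddec}) shows that no level is ever emptied. Let
$v_\alpha=\sum_{\nu\le\alpha}j_\nu$, so that $|v_\alpha|\le\sqrt{LD(0)}$ and
$u_\alpha-v_\alpha$ is linear in $\alpha$. Since $p$ and $p^*$ have the same
normalization and energy,
\[
\sum_\alpha p^*_\alpha u_\alpha=\sum_\alpha p_\alpha^{2-q}
+\sum_\alpha(p^*_\alpha-p_\alpha)v_\alpha\le L+1+2\sqrt{LD(0)}\,.
\]
Every $u_\alpha$ is therefore bounded. The solution exists for all $\tau$ and
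satisfies $p_\alpha(\tau)\ge2\delta$ for some $\delta>0$.

To find the rate of relaxation, note that
$\partial^2\Phi/\partial p_\alpha^2\le-(q-1)$. Let $\bar v$ be the arithmetic
mean of the $v_\alpha$. Then
\begin{align*}
\Phi(p^*)-\Phi(p)&\le\sum_\alpha\Big[(v_\alpha-\bar v)(p^*_\alpha-p_\alpha)
-\frac{q-1}2(p^*_\alpha-p_\alpha)^2\Big]\\
&\le\frac{\sum_\alpha(v_\alpha-\bar v)^2}{2(q-1)}\le\frac{(L+1)^2}{8(q-1)}\,D\,.
\end{align*}
The last step uses the lowest nonzero eigenvalue of the Laplacian on a path of
$L+1$ points, $4\sin^2[\pi/(2L+2)]\ge4/(L+1)^2$. Combining this with
Eq.~(\ref{H}), and using the same concavity bound at $p^*$, we obtain
\begin{equation}
\sum_\alpha\big(p_\alpha(\tau)-p^*_\alpha\big)^2\le
\frac{2\left[\Phi(p^*)-\Phi(p(0))\right]}{q-1}\,
\exp\Big[-\frac{8(q-1)}{(L+1)^2}\,\tau\Big]\,.
\label{relax}
\end{equation}

It remains to control the fluctuations, for which we follow Kurtz \cite{Kurtz}.
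Stop the averaged chain when some $N_\alpha/N$ falls below $\delta$. Until then,
$N_\alpha/N$ is its initial value, plus the integral of its drift, plus a
martingale. The drift differs uniformly by $o(1)$ from the right side of
Eq.~(\ref{kin}), which is Lipschitz in this region. The jumps have size $O(1/N)$
and total rate $O(V/r)$, and a bounded interval of $\tau$ lasts a time
$O(rN/(V\epsilon))$. The variance of the martingale is thus
$O(1/(N\epsilon))=O(1/B)$. By the inequalities of Doob and Gronwall, the stopped
chain stays within $o(1)$ of the solution of Eq.~(\ref{kin}), with probability
tending to one. That solution stays above $2\delta$, so the probability of
stopping tends to zero.

We have proved that, \emph{as $r\to\infty$ and then in the dense limit,
$N_\alpha/N$ converges in probability to the solution of Eq.~(\ref{kin}),
uniformly on bounded intervals of $\tau$. Along this solution the Tsallis
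entropy never decreases, and the spectrum tends exponentially to the Tsallis
distribution.} The linear form of the rates entered only through
Eq.~(\ref{ratio}). The result therefore holds for all rates of the form
(\ref{rates}), after a constant change of the unit of time.

By the second part of the averaging theorem, Eqs.~(\ref{MK}) and (\ref{escort})
hold at every $\tau>0$, however far the spectrum still is from $p^*$. This gives
a precise meaning to the valley pictured in Ref.~\cite{KEAK}. Its floor is
$M_\alpha\propto N_\alpha^q$, and it is reached before any appreciable energy
has been transferred. The slow motion along it is Eq.~(\ref{kin}).

\section{Conclusions and perspectives}

Reversible capture and release of particles, together with ordinary binary
collisions, suffice to produce Tsallis statistics in a dense system. The index
is set by the single constant $\gamma$ in Eq.~(\ref{rates}). We have derived the
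distribution (\ref{main}), the entropy (\ref{entropy}), the $q$-biased average
(\ref{escort}) and the relaxation law (\ref{relax}) from the same dynamics, and
have shown in Eq.~(\ref{unique}) that no other limiting shape is possible.

Nothing here conflicts with Gibbs statistics, which the clusters obey. A
particle in a cluster of size $k$ feels the inverse temperature $k\beta$, and at
high density the weight $kQ_ke^{-kx}$ of that size becomes a gamma law. This is
the law assumed in Ref.~\cite{Super}. Likewise, the logarithm of the Laplace
transform of a level population, $V[h_0(x+s)-h_0(x)]$, becomes proportional to
$(1+s/x)^{-\gamma}-1$, which is the form chosen in Ref.~\cite{Carati}.

Some limits of the result should be kept in mind. The rates are those of a
stochastic model and have not been derived from a Hamiltonian, and we make no
claim about the irreversible model of Ref.~\cite{KEAK}. The kinetic equation is
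proved for finitely many levels, all initially occupied, and with $r\to\infty$
taken first, although the stationary results need none of these restrictions.
Finally, the Tsallis state is here a true equilibrium at fixed density, and
Eq.~(\ref{exact}) shows that it gives way to the Boltzmann form upon dilution.
The kinetics at finite $r$, and its extension to expanding systems, are natural
next steps.

\end{document}
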